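\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title[Counting independent solutions]{An elementary bound on the number of independent solutions of an algebraic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitag, Le\'on S\'anchez, Li, and Nagloo (2026) proved a conjecture of Kumbhakar and Srinivasan: an algebraic differential equation of order $n$ with $n+3$ independent generic solutions adding no new constants has infinitely many such solutions, and two suffice when the equation is autonomous. We give a short, self-contained proof. It uses no model theory, no differential Galois theory, and no classification of simple groups. The bound comes from a dimension count in a Lie algebra of vector fields. The same setup also proves the order one conjecture of Kumbhakar, Roy, and Srinivasan (2024).
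\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{KRS}, Kumbhakar, Roy, and Srinivasan study how many algebraically independent solutions a first order differential equation can have in a field with no new constants. Kumbhakar and Srinivasan \cite{KS} extend the question to higher order, in the following terms.

Let $k$ be an algebraically closed differential field of characteristic zero with field of constants $C$. Let $y$ be a nonalgebraic solution of
\begin{equation}\label{eq}
f(y,y',\ldots,y^{(n)})=0,
\end{equation}
where $f$ is irreducible over $k$. Working in a universal differential extension of $k$, let $\mf S_{k,f,y}$ be a set of solutions which is maximal subject to two conditions:
\begin{enumerate}
\item each of its elements is the image of $y$ under a differential $k$-embedding of $k\langle y\rangle$;
\item if $y_1,\ldots,y_m$ are distinct elements of the set, then $k\langle y_1,\ldots,y_m\rangle$ has constants $C$ and transcendence degree $m\cdot\trdeg_k k\langle y\rangle$ over $k$.
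\end{enumerate}
The first assertion below was proved in \cite{KS} for $n\leq 4$ and conjectured in general. The full statement is due to Freitag, Le\'on S\'anchez, Li, and Nagloo.

\begin{thm}\cite[Theorem 5.1]{FLLN}\label{main}
The set $\mf S_{k,f,y}$ is finite if and only if it has at most $n+2$ elements. If $k=C$, it is finite if and only if it has at most one element.
\end{thm}

The proof in \cite{FLLN} quotes the general bound from \cite{FJM} and the autonomous bound from \cite{JM}. Both depend on the theory of binding groups. The general bound also depends on the Borovik--Cherlin conjecture for algebraic groups, which Freitag and Moosa \cite{FM} proved in characteristic zero using an O'Nan--Scott theorem and Popov's determination of the generic transitivity degrees of simple groups \cite{Popov}. Karhum\"aki and Ramsey \cite{KR} have since proved that conjecture in every characteristic. Their argument also goes through the O'Nan--Scott theorem, and includes a check of parabolic subgroups for each Dynkin type.

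We prove Theorem \ref{main} directly. Beyond basic facts about fields and varieties, we use two textbook results: the linear disjointness of a differential field from the constants of an extension, and the nondegeneracy of the Killing form of a semisimple Lie algebra.

In Section \ref{notions} we show that when $\mf S_{k,f,y}$ is finite, the vector fields which preserve all first integrals of several solutions form, after passing to a subfield, a finite-dimensional Lie algebra. In Section \ref{orderone} we use this to prove the order one conjecture of \cite{KRS}, first established in \cite{KS} and in \cite{FLLN}. That section is not needed for Theorem \ref{main}. In Section \ref{higher} we show that the Lie algebra has a quotient of dimension at most $r+r^2+r$ which accounts for $r\geq 1$ tangent directions at each point. The theorem follows at once. As in \cite{FLLN}, the proof allows several commuting derivations.

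\subsection{A note on earlier work}
The idea of bounding the number of solutions by a degree of generic transitivity comes from \cite{FM}. Our Lie algebra is an infinitesimal substitute for the binding group used there, and its construction is a form of the Lie--Scheffers theorem on superposition rules (see \cite{CdL}). Lemma \ref{subfield} is an algebraic version of the standard passage from nonorthogonality to internality \cite[Chapter 7]{GST}. The commutativity which we prove in the autonomous case is well known for binding groups (see \cite{JM}).

The work closest to Section \ref{notions} is Rovinsky's \cite{Rov}. He studies permutation-invariant subfields of the field we call $K_\infty$ by means of semilinear representations. His Theorem 2.4 is a close relative of Lemma \ref{subfield}. In transcendence degree one he obtains the Lie algebra of Lemma \ref{lie}, the bound three, and a classification parallel to that of Section \ref{orderone}. The argument with curves in that section goes back to Fuchs and Poincar\'e (see \cite{Matsuda}).

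The tools in Lemma \ref{count} are classical in the theory of primitive Lie algebras \cite{KN,Ochiai,Draisma}. Our contribution is to observe that their first steps already give the sharp bound, and to connect them to the differential equation without constructing a group.

\section{Notions from differential algebra}\label{notions}

We allow $k$ to carry any finite set $\Delta$ of commuting derivations, and write $C_L$ for the constants of a differential field $L$. Throughout, $K$ is a differential extension of $k$ which is finitely generated as a field, with $\trdeg_kK=n\geq 1$.

For $I\subseteq\mathbb N=\{1,2,\ldots\}$, let $K_I$ be the fraction field of the tensor product over $k$ of copies of $K$ indexed by $I$. This tensor product is a domain because $k$ is algebraically closed, and $\Delta$ acts on it by the Leibniz rule. We abbreviate $K_{\{1,\ldots,m\}}$, $K_{\{m+1,m+2,\ldots\}}$ and $K_{\mathbb N}$ to $K_m$, $K_{>m}$ and $K_\infty$, and we identify $K$ with $K_1$. Put
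\[
\nu(K)=\sup\{m\geq 0: C_{K_m}=C\}.
\]

Suppose $K=k\langle y\rangle$. Copies $y_1,\ldots,y_m$ of $y$ whose transcendence degrees add generate fields which are free, hence linearly disjoint, over $k$. Together they therefore generate a copy of $K_m$. In a universal extension one can always adjoin a further such copy of $y$. Thus \emph{$\mf S_{k,f,y}$ has exactly $\nu(K)$ elements if $\nu(K)$ is finite, and is infinite otherwise}.

We write
\[
\mc C=C_{K_\infty},\qquad B=k\,\mc C,\qquad d(K)=\trdeg_BK_\infty,
\]
where juxtaposition denotes the compositum. Permutations of $\mathbb N$ act on $K_\infty$ by differential automorphisms, so they preserve $\mc C$ and $B$.

\begin{fact}\label{fixed}
Let $I$ be finite. An element of $K_\infty$ fixed by every permutation which fixes $I$ pointwise lies in $K_I$.
\end{fact}

Indeed, linear disjointness gives $K_J\cap K_{J'}=K_{J\cap J'}$. The element lies in $K_J$ for some finite $J\supseteq I$, and we can move $J\setminus I$ off $J$ while fixing $I$.

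\begin{fact}\cite[Chapter II, \S1]{Kolchin}\label{disjoint}
If $L\subseteq L'$ are differential fields, then $L$ and $C_{L'}$ are linearly disjoint over $C_L$.
\end{fact}

By the tower property of linear disjointness, for differential fields $F\subseteq L\subseteq K_\infty$,
\begin{equation}\label{tower}
L \text{ and } F\mc C \text{ are linearly disjoint over } FC_L.
\end{equation}
In particular, taking $F=k$, elements of $L$ which are algebraically independent over $kC_L$ remain so over $B$.

\begin{lem}\label{subfield}
Suppose $\nu(K)<\infty$. Then the differential field $E=K\cap K_{>1}B$ is larger than $k$, and $d(E)<\infty$.
\end{lem}

\begin{proof}
Put $F=K_{>1}$ and $N=FB$. There is a constant $c\in\mc C\setminus k$, and after permuting indices we may assume $c\notin F$. So $N\neq F$. If $K$ and $N$ were linearly disjoint over $k$, then $KF=K_\infty$ and $N$ would be linearly disjoint over $F$, forcing $N=F$. We can therefore choose a minimal family $u_0,\ldots,u_s\in K$ which is linearly independent over $k$ and dependent over $N$. Then
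\[
u_0=\lambda_1u_1+\cdots+\lambda_su_s
\]
for unique $\lambda_i\in N$, not all in $k$. A permutation fixing $1$ fixes the $u_i$ and preserves $N$, so it fixes the $\lambda_i$. By Fact \ref{fixed} they lie in $K\cap N=E$. Hence $E\neq k$.

As a subfield of $K$, the field $E$ is finitely generated over $k$, so $E\subseteq K_{\{2,\ldots,m\}}B$ for some $m$. Applying the transpositions $(1\ j)$ for $j>m$ gives $E_\infty\subseteq K_mB$. Now \eqref{tower}, with $L=E_\infty$ and $F=k$, gives $d(E)\leq mn$.
\end{proof}

For $\xi\in\Der_kK$, let $\hat\xi$ be the derivation of $K_\infty$ which acts as $\xi$ on every copy of $K$. It commutes with permutations, and $\xi\mapsto\hat\xi$ preserves brackets. So
\[
\mf g=\{\xi\in\Der_kK:\ \hat\xi(B)=0\}
\]
is a Lie algebra over $k$.

Fix a variety $X$ with function field $K$ and a transcendence basis $z_1,\ldots,z_n$ of $K$ over $k$. We view $\mf g$ as a space of rational vector fields on $X$, and the elements of $K_\infty$ as rational functions of points $x_1,x_2,\ldots$ of $X$.

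\begin{lem}\label{lie}
Suppose $d=d(K)<\infty$. Then $\mf g$ has a $k$-basis $\xi_1,\ldots,\xi_d$ such that $\hat\xi_1,\ldots,\hat\xi_d$ is a $K_\infty$-basis of $\Der_BK_\infty$.
\end{lem}

\begin{proof}
Take a transcendence basis $t_1,\ldots,t_d$ of $K_\infty$ over $B$, say contained in $K_m$, and let $D_i=\partial/\partial t_i\in\Der_BK_\infty$. A permutation fixing $1,\ldots,m$ preserves $B$ and fixes $t_1,\ldots,t_d$, so it commutes with each $D_i$. By Fact \ref{fixed}, for $j>m$ we can write
\[
D_i\bigl(z_l(x_j)\bigr)=a_{il}(x_1,\ldots,x_m;x_j)
\]
with $a_{il}$ a rational function on $X^m\times X$. Transposing two indices greater than $m$ shows that $a_{il}$ does not depend on $j$. For a general point $s\in X^m(k)$, define
\[
\xi_i=\sum_{l=1}^n a_{il}(s;\,\cdot\,)\frac{\partial}{\partial z_l}\in\Der_kK.
\]
By the chain rule,
\begin{equation}\label{special}
\hat\xi_i(b)=D_i(b)\big|_{(x_1,\ldots,x_m)=s}\qquad\text{for every } b\in K_{>m}.
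\end{equation}
Thus $\hat\xi_i$ kills $B\cap K_{>m}$. Any element of $B$ can be permuted into $K_{>m}$, so $\xi_i\in\mf g$.

Permuting $t_1,\ldots,t_d$ into $K_{>m}$ gives another transcendence basis $\tau_1,\ldots,\tau_d$ over $B$, so $\det(D_i\tau_j)\neq 0$. For general $s$, \eqref{special} gives $\det(\hat\xi_i\tau_j)\neq0$. Hence the $\hat\xi_i$ are a basis of $\Der_BK_\infty$. Finally, if $\xi\in\mf g$, the coordinates of $\hat\xi$ in this basis are fixed by all permutations. By Fact \ref{fixed} they lie in $k$.
\end{proof}

When $\mf g$ is finite-dimensional, we shrink $X$ so that it is smooth and affine and all elements of $\mf g$ are regular on it.

\begin{defn}
A Lie algebra $\mf g$ of regular vector fields on a smooth variety $X$ is \emph{generically $m$-transitive} if, for some $x_1,\ldots,x_m\in X(k)$, the evaluation map $\mf g\to T_{x_1}X\oplus\cdots\oplus T_{x_m}X$ is surjective.
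\end{defn}

\begin{cor}\label{transitive}
If $d(K)<\infty$ and $C_{K_m}=C$, then $\mf g$ is generically $m$-transitive.
\end{cor}

\begin{proof}
By \eqref{tower}, the $mn$ functions $z_l(x_j)$ with $j\leq m$ are algebraically independent over $B$. By Lemma \ref{lie}, the $d\times mn$ matrix with entries $\hat\xi_i(z_l(x_j))\in K_m$ then has rank $mn$. It keeps this rank at a general point of $X^m$.
\end{proof}

\section{Order one differential equations}\label{orderone}

In this section $\Delta=\{\delta\}$, the equation $f(y,y')=0$ is irreducible of order one, and $K=k(y,y')$ is generated by a transcendental solution. Any $m$ algebraically independent solutions generate a copy of $K_m$. So $\nu(K)$ is the supremum of the number of algebraically independent solutions in extensions of $k$ with constants $C$. We recall the classification of \cite{KRS}, in the form used in \cite{FLLN}.

\begin{defn}
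The equation is of
\begin{itemize}
\item[(I)] \emph{algebraic type} if $\nu(K)=0$;
\item[(II)] \emph{Riccati type} if $y$ is algebraic over $k(u)$, where $u'=a_2u^2+a_1u+a_0$ with $a_i\in k$ not all zero;
\item[(III)] \emph{Weierstrass type} if $y$ is algebraic over $k(u)$, where $(u')^2=\alpha^2(4u^3-g_2u-g_3)$ with $\alpha\in k^\times$, $g_2,g_3\in C$ and $g_2^3\neq 27g_3^2$;
\item[(IV)] \emph{general type} in all other cases.
\end{itemize}
\end{defn}

The conjecture of Kumbhakar, Roy, and Srinivasan is the equivalence of (1) and (2) below.

\begin{thm}\label{one}
The following are equivalent:
\begin{enumerate}
\item the equation is not of general type;
\item $\nu(K)\leq 3$, and $\nu(K)\leq 1$ if $k=C$;
\item $\nu(K)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $C_K=C$, since otherwise all three statements hold. Clearly (2) implies (3).

Assume (1), and let $u$ be as in (II) or (III). The fields $K$ and $k\langle u\rangle$ have the same algebraic closure. An algebraic extension of a field with constants $C$ again has constants $C$, so $\nu(K)=\nu(k\langle u\rangle)$. Let $u_1,u_2,\ldots$ be independent copies of $u$. In case (II), the cross-ratio of $u_1,\ldots,u_4$ is a new constant. If also $k=C$, a M\"obius transformation brings the equation to the form $u'=c$ or $u'=cu$, and then $u_1-u_2$ or $u_1/u_2$ is a new constant. In case (III), put $v=u'/\alpha$. The point $P=(u,v)$ lies on an elliptic curve over $C$, and $\delta$ acts on $C(u,v)$ as $\alpha$ times the translation-invariant vector field $v\,d/du$. So the coordinates of $P_1-P_2$ are new constants. This proves (2).

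Assume (3), and let $E$ be as in Lemma \ref{subfield}. Since $K$ is algebraic over $E$, we have $d(K)\leq d(E)<\infty$. Since $C_K=C$, we have $d(K)\geq1$ by \eqref{tower}. So there is a nonzero $\xi\in\mf g$ by Lemma \ref{lie}.

Let $Y$ be the smooth projective curve over $k$ with function field $E$. Put $F=K_{>1}$ and $M=FE$, so that $M$ is the function field of $Y_F$. As $F\subseteq M\subseteq F\mc C$, \eqref{tower} gives $M=FC_M$. By Fact \ref{disjoint}, it follows that $Y_F\cong Z\times_{C_F}F$, where $Z$ is the smooth projective curve over $C_F$ with function field $C_M$.

Both $\delta$ and $\hat\xi$ preserve $K$ and $F$ and kill $\mc C$, so they preserve $E$ and $M$. The local rings of $Y_F$ are localizations of rings $A\otimes_{C_F}F$ with $A\subseteq C_M$, so these are preserved too. Intersecting with $E$, we see that $\delta$ and $\xi$ preserve every local ring of $Y$. Thus $\xi$ is a regular vector field on $Y$. It is nonzero because $K$ is algebraic over $E$, so $Y$ has genus at most one.

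If the genus is zero, write $E=k(u)$. Then $u'$ has no finite pole, so $u'\in k[u]$. Regularity of $(1/u)'=-u'/u^2$ at infinity shows that $u'$ has degree at most two. As $C_K=C$, we have $u'\neq0$, and the equation is of Riccati type.

If the genus is one, then $j(Y)=j(Z)\in k\cap C_F=C$. So $E=k(u,v)$ with $v^2=4u^3-g_2u-g_3$ a nonsingular cubic over $C$. Let $\delta_0$ be the derivation of $E$ which agrees with $\delta$ on $k$ and kills $u$ and $v$. It also preserves the local rings of $Y$. Hence $\delta-\delta_0$ is a regular vector field on $Y$, equal to $\alpha v\,d/du$ for some $\alpha\in k$. Then $u'=\alpha v$, with $\alpha\neq0$ as $C_K=C$, and the equation is of Weierstrass type.
\end{proof}

\section{Higher order equations - the Kumbhakar--Srinivasan conjecture}\label{higher}

We return to arbitrary $n$ and $\Delta$. We use Cartan's criterion in the following form \cite[\S5.1]{Humphreys}: a finite-dimensional Lie algebra over $k$ with no nonzero abelian ideal has a nondegenerate Killing form $\operatorname{tr}(\ad\xi\,\ad\eta)$.

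\begin{lem}\label{count}
Let $\mf h$ be a proper subalgebra of a finite-dimensional Lie algebra $\mf g$ over $k$. Let $\mf a$ be an ideal which is maximal subject to $\mf a+\mf h\neq\mf g$, and put $r=\dim\mf g/(\mf a+\mf h)$. Then $\dim\mf g/\mf a\leq r(r+2)$.
\end{lem}

\begin{proof}
Passing to $\mf g/\mf a$, we may assume $\mf a=0$. Then $\mf b+\mf h=\mf g$ for every nonzero ideal $\mf b$. In particular, $\mf h$ contains no nonzero ideal of $\mf g$. Define
\[
\mf g_{-1}=\mf g,\qquad \mf g_0=\mf h,\qquad \mf g_{i+1}=\{\xi\in\mf g_i:[\xi,\mf g]\subseteq\mf g_i\}\quad(i\geq0).
\]
This chain stabilizes at an ideal contained in $\mf h$, hence at $0$. Moreover
\begin{equation}\label{filtration}
[\mf g_i,\mf g_j]\subseteq\mf g_{i+j}\qquad(i\geq 0,\ j\geq-1).
\end{equation}
This is clear if $j=-1$ or $i=j=0$. Otherwise, induction on $i+j$ and the Jacobi identity show that both $[\mf g_i,\mf g_j]$ and $[[\mf g_i,\mf g_j],\mf g]$ lie in $[\mf g_i,\mf g_{j-1}]+[\mf g_j,\mf g_{i-1}]\subseteq\mf g_{i+j-1}$, as required.

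Now $\mf g_1$ is the kernel of the action of $\mf h$ on the $r$-dimensional space $\mf g/\mf h$. Therefore
\[
\dim\mf g\leq r+r^2+\dim\mf g_1,
\]
and it remains to prove $\dim\mf g_1\leq r$.

Suppose $\mf g$ has a nonzero abelian ideal $\mf b$, so that $\mf g=\mf b+\mf h$. Then $[\mf b\cap\mf h,\mf g]\subseteq\mf h$, and hence $[\mf b,\mf g_1]\subseteq\mf b\cap\mf h\subseteq\mf g_1$. Since also $[\mf h,\mf g_1]\subseteq\mf g_1$, the space $\mf g_1$ is an ideal contained in $\mf h$. So $\mf g_1=0$.

Otherwise the Killing form is nondegenerate. For $\xi\in\mf g_1$ and $\eta\in\mf h$, \eqref{filtration} shows that $\ad\xi\,\ad\eta$ maps each $\mf g_j$ into $\mf g_{j+1}$. It is thus nilpotent and has trace zero. So $\mf g_1$ lies in $\mf h^\perp$, which has dimension $r$.
\end{proof}

\begin{prop}\label{bound}
Let $\mf g$ be a finite-dimensional Lie algebra of regular vector fields on a smooth irreducible affine $k$-variety $X$ of dimension $n\geq1$. If $\mf g$ is generically $m$-transitive, then $m\leq n+2$.
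\end{prop}

\begin{proof}
Let $x_1,\ldots,x_m$ be as in the definition. The fields in $\mf g$ vanishing at $x_1$ form a subalgebra $\mf h$ of codimension $n$. Take $\mf a$ and $r$ from Lemma \ref{count}, so that $1\leq r\leq n$. Write $\mf a(x)$ for the image of $\mf a$ in $T_xX$. Then $\dim\mf a(x_1)=n-r$.

We claim that $\dim\mf a(x)\leq n-r$ for every $x$. Let $W$ be the $k$-span of the determinants $\det(\xi_i\varphi_j)$ of size $n-r+1$, where $\xi_i\in\mf a$ and $\varphi_j\in k[X]$. The claim says that $W=0$. Every element of $W$ vanishes at $x_1$. For $\eta\in\mf g$ we have
\[
\eta(\xi_i\varphi_j)=[\eta,\xi_i]\varphi_j+\xi_i(\eta\varphi_j),\qquad [\eta,\xi_i]\in\mf a.
\]
So $\eta$ sends each such determinant to a sum of determinants of the same kind, obtained by changing one row or one column. That is, $\mf gW\subseteq W$. If $W\neq0$, choose a nonzero $w\in W$ with the least order of vanishing at $x_1$. Since $\mf g$ spans $T_{x_1}X$ and the characteristic is zero, some $\eta w\in W$ vanishes to smaller order. This contradiction proves the claim.

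The space $\mf g/\mf a$ surjects onto $\bigoplus_{i=1}^m T_{x_i}X/\mf a(x_i)$, which by the claim has dimension at least $mr$. Hence $mr\leq r(r+2)$, and $m\leq r+2\leq n+2$.
\end{proof}

We can now prove Theorem \ref{main}. For a nonalgebraic solution $y$ of \eqref{eq}, generic or not, the field $k\langle y\rangle$ is finitely generated over $k$, with transcendence degree between $1$ and $n$. By the description of $\mf S_{k,f,y}$ in Section \ref{notions}, it suffices to prove the following.

\begin{thm}\label{general}
Let $K$ be a differential extension of $k$, finitely generated as a field and of transcendence degree $n\geq1$. If $\nu(K)$ is finite, then $\nu(K)\leq n+2$. If moreover $k=C$, then $\nu(K)\leq1$.
\end{thm}

\begin{proof}
The field $E$ of Lemma \ref{subfield} satisfies $1\leq\trdeg_kE\leq n$. Also $\nu(K)\leq\nu(E)$, since $E_m\subseteq K_m$ for all $m$. Replacing $K$ by $E$, we may assume $d(K)<\infty$. Suppose $m\geq1$ and $C_{K_m}=C$. By Lemma \ref{lie} and Corollary \ref{transitive}, the Lie algebra $\mf g$ is finite-dimensional and generically $m$-transitive. Proposition \ref{bound} gives $m\leq n+2$.

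Now suppose $k=C$, so that $B=\mc C$ and the elements of $\Delta$ act on $K$ as $k$-derivations. We claim that \emph{any $\eta\in\Der_kK$ which commutes with $\Delta$ also commutes with $\mf g$}. Write $\eta^{\flat}$ for the derivation of $K_\infty$ which is $\eta$ on $K$ and zero on $K_{>1}$. It commutes with $\Delta$, so it preserves $\mc C$. Hence, for $\xi\in\mf g$, the derivation
\[
[\hat\xi,\eta^\flat]=[\xi,\eta]^\flat
\]
kills both $\mc C$ and $K_{>1}$. But $K_\infty$ is algebraic over $\mc CK_{>1}$, since a finite transcendence basis over $\mc C$ can be permuted into $K_{>1}$. So $[\xi,\eta]=0$, proving the claim.

Applied to the elements of $\Delta$, the claim shows that $\Delta$ commutes with $\mf g$. It therefore applies to the elements of $\mf g$ as well, and so $\mf g$ is abelian. As $m\geq1$, we can choose $\xi_1,\ldots,\xi_n\in\mf g$ forming a $K$-basis of $\Der_kK$. If $\xi=\sum_i a_i\xi_i$ lies in $\mf g$, then $[\xi_j,\xi]=0$ gives $\xi_j(a_i)=0$ for all $i$ and $j$, so $a_i\in k$. Thus $\dim\mf g=n$. Generic $m$-transitivity requires $mn\leq\dim\mf g$, so $m\leq1$.
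\end{proof}

\subsection{Some remarks on the proof}
The three terms of $r+r^2+r$ are the dimensions of the spaces of translations, linear vector fields, and quadratic vector fields in the projective algebra $\mf{sl}_{r+1}$ acting on $\mathbb P^r$. In that example each estimate in Lemma \ref{count} is an equality. For the optimality of Theorem \ref{main} over particular base fields, we refer to \cite{FLLN}.

Applied to the Lie algebra of an algebraic group action, Proposition \ref{bound} recovers the bound $n+2$ on generic transitivity in characteristic zero. The papers \cite{FM} and \cite{KR} prove more, since they also identify the actions which attain the bound. We do not reprove that identification, and Theorem \ref{main} does not need it.

\end{document}
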